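\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\apx}{\mathsf{apx}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\tO}{\tilde O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}

\title{Tight trade-offs for deterministic fully dynamic clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In fully dynamic clustering, one maintains $k$ clusters of at most $n$ points of a metric space while points are inserted and deleted. Fichtenberger, Henzinger, and Wiese showed that a deterministic algorithm with update time $f$ has approximation ratio $\Omega(\log n/\log f)$, already for $k=1$. For large $k$, the known algorithms are far from this bound. With the optimal update time $\tO(k)$, the best deterministic ratio for $k$-center is $O(\log(n/k)/\log\log n)$, which is unbounded even for $k=\sqrt n$. For $k$-median there is a similar gap even in the static setting.

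We determine the trade-off for all $k$.
\begin{itemize}
\item For every $T\ge k$ we give deterministic algorithms with amortized update time $\tO(T)$ and ratio $O(1+\log n/\log T)$ for $k$-center, $k$-median, $k$-sum-of-radii, and $k$-sum-of-diameters, and with the square of this ratio for $k$-means. These ratios are optimal. In particular, for $k=n^{\Omega(1)}$ a constant ratio is possible deterministically in update time $\tO(k)$.
\item For $k$-center algorithms that report only their centers, the optimal ratio is $\Theta(\min\{k,\log n/\log f\})$. This removes a factor $k$ from the known lower bound.
\item The best ratio of a deterministic static $k$-median algorithm with running time $\tO(nk)$ is $\Theta(\log n/(\log k+\log\log n))$. This answers a question of Costa and Farokhnejad.
\item With randomization, we maintain $O(1)$-approximations for $k$-sum-of-radii and $k$-sum-of-diameters in the near-optimal update time $\tO(k)$.
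\end{itemize}
\end{abstract}

\section{Introduction}

Clustering summarizes a set of points by a few groups of similar points. When the data changes over time, one wants to update this summary much faster than one could recompute it. For randomized algorithms this task is now well understood for $k$-center, $k$-median, and $k$-means. Constant ratios are possible with update time $\tO(k)$~\cite{BEF,BCF,GS}, and every bounded ratio needs update time $\Omega(k)$~\cite{FHW,BEF}. Much less is known about deterministic algorithms.

We use the model of Fichtenberger, Henzinger, and Wiese~\cite{FHW}. A set $P$, initially empty, undergoes insertions and deletions of points from a metric space. The algorithm knows an upper bound $n\ge k$ on $|P|$ and a number $\Delta$ such that distinct points have distance in $[1,\Delta]$. It can query the distance between any two points inserted so far. Queries and arithmetic operations take unit time. The notation $\tO$ hides a factor $\log^{O(1)}(n\Delta)$ with an absolute exponent, and $\log$ is to base 2.

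In \emph{$(k,p)$-clustering}, $1\le p\le\infty$, we choose a set $S$ of at most $k$ centers that minimizes the $L_p$-norm of $(d(x,S))_{x\in P}$. The cases $p=1,2,\infty$ are \emph{$k$-median}, \emph{$k$-means}, and \emph{$k$-center}. We state ratios for the norm, so a ratio $\alpha$ means $\alpha^p$ for the objective $\sum_x d(x,S)^p$. In \emph{$k$-sum-of-radii} we cover $P$ by at most $k$ balls of minimum total radius. In \emph{$k$-sum-of-diameters} we partition $P$ into at most $k$ sets of minimum total diameter; the partition is stored by pointers and can be listed in time $O(|P|)$.

After each update, an $\alpha$-approximation algorithm provides a solution of cost at most $\alpha\OPT$ and a value $\apx$ with $\OPT\le\apx\le\alpha\OPT$. Our algorithms choose centers in $P$. All bounds hold whether or not the optimum may use centers outside $P$.

A deterministic algorithm must cope with an adversary that chooses both the updates and the not yet queried distances on the fly. Against such an adversary, update time $f$ forces a ratio of $\Omega(\log n/\log f)$, even for $k=1$~\cite{FHW}. For $k$-center, Bateni et al.~\cite{BEF} achieve the ratio $O(\min\{k,\log(n/k)/\log B\})$ with update time $\tO(kB)$, for any $B\ge2$. So the lower bound depends on the update time $f$, whereas the upper bound depends on $f/k$. The same gap appears for static $k$-median in time $\tO(nk)$, where Costa and Farokhnejad~\cite{CF} prove an upper bound of $O(\log(n/k))$ and a lower bound of $\Omega(\log n/(\log k+\log\log n))$. This leads to the following question.

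\begin{center}
\emph{Given $k$ and an update time $f$, what is the best approximation ratio\\ of a deterministic dynamic clustering algorithm?}
\end{center}

\subsection{Our results}

We answer this question up to a constant factor for all of the above problems (Theorem~\ref{thm:tradeoff} and Table~\ref{tab}): \emph{there is a constant $c$ such that for all $k$ and all $f$ with $k\log^c(n\Delta)\le f\le n$, the best ratio of a deterministic algorithm with amortized update time $f$ is $\Theta(\log n/\log f)$.} The lower bound assumes $\Delta\ge\log n$.

\begin{table}[t]
\centering\small
\begin{tabular}{lll}
\toprule
\textbf{Problem} & \textbf{Previous work} & \textbf{This paper}\\
\midrule
$k$-center & $O\big(\frac{\log(n/k)}{\log\log n}\big)$~\cite{BEF} & $\Theta(h)$\\[4pt]
$k$-center, centers only & $O\big(\min\{k,\frac{\log(n/k)}{\log\log n}\}\big)$, $\Omega(\min\{k,h/k\})$~\cite{BEF} & $\Theta(\min\{k,h\})$\\[4pt]
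$k$-median & $O(\log(n/k))$, static only; $\Omega(h)$~\cite{CF} & $\Theta(h)$\\[2pt]
$k$-means (sum of squares) & $O(\log^2(n/k))$, static only; $\Omega(h^2)$~\cite{CF} & $\Theta(h^2)$\\[2pt]
$k$-sum-of-radii/diameters & no deterministic algorithm & $\Theta(h)$\\
\bottomrule
\end{tabular}
\caption{Deterministic ratios for update time $\tO(k)$, or static time $\tO(nk)$, when $\log n\le\Delta\le n^{O(1)}$. Here $h=\log n/(\log k+\log\log n)$. The lower bound $\Omega(h)$ for $k=1$ is due to~\cite{FHW}.}
\label{tab}
\end{table}

\paragraph{Upper bounds.}
For every $T\ge\max\{k,2\}$ we obtain the ratio $O(1+\log n/\log T)$ with update time $\tO(T)$ (Theorems~\ref{thm:kp} and~\ref{thm:sr}). Equivalently, the ratio $O(1/\epsilon)$ costs update time $\tO(k+n^{\epsilon})$. Before, this ratio needed update time $\tO(k\cdot n^{\epsilon})$ for $k$-center, and we know of no deterministic algorithm with comparable bounds for the other problems. Inserting a static input point by point closes the gap left in~\cite{CF} (Corollary~\ref{cor:static}).

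Replacing one subroutine by random sampling gives $O(1)$-approximations for $k$-sum-of-radii and $k$-sum-of-diameters with expected amortized update time $\tO(k)$. The metric must be fixed in advance, but the updates may be adaptive. The algorithms in~\cite{FHW,BEF} have smaller constant ratios, but they need update time $k^{O(1/\epsilon)}\log\Delta$ and an oblivious adversary.

\paragraph{Lower bounds.}
The bound $\Omega(\log n/\log f)$ holds for every $k$, by a short adaptation of the argument in~\cite{FHW}. For $k$-center algorithms that report no value, we improve the bound $\Omega(\min\{k,\log n/(k\log f)\})$ of~\cite{FHW,BEF} to $\Omega(\min\{k,\log n/\log f\})$, which is tight (Theorem~\ref{thm:lower}). The earlier bound is trivial for $k\ge\log n$.

We do not optimize constants or logarithmic factors, and we leave open the update times between $k$ and $k\log^c(n\Delta)$. Our time bounds are amortized, and we do not bound how many centers change per update.

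\subsection{Technical overview}

\paragraph{Bundles and small diameters.}
Call a set of $T$ points with pairwise distances above $\tau$ a \emph{bundle}. For $T\gg k$, a bundle witnesses that the optimum is $\Omega(\tau)$, and it keeps doing so after many deletions. Our main tool splits any point set into bundles and $\tO(T)$ sets of diameter $O(\tau\log n/\log T)$, in time $\tO(T)$ per point.

The key step extracts either bundles or \emph{groups}, which are sets of $T$ points with diameter $6\tau$. We keep a pool of points covered by fewer than $T$ centers. The neighbors of a new point $x$ all belong to centers near $x$. If these centers have few points, we find all neighbors of $x$ by brute force. If they have many, we have found a group without any further distance query. So we always know the entire threshold graph of the pool, and repairing the centers needs no queries either. Recursing on one delegate per group shrinks the instance by a factor $T$. A level of the earlier hierarchies~\cite{GMMO,BEF,CF} gains only a factor $T/k$ with the same budget.

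\paragraph{From a summary to $k$ centers.}
We apply this tool at all scales and make it dynamic with the logarithmic method~\cite{BS}. The result is a summary of $m=\tO(T)$ weighted points. As in~\cite{FHW}, a second algorithm with update time $\tO(m)$ then runs on the summary. The known algorithms of this speed for $k$-median are randomized, and we know of none for $k$-sum-of-radii, so we design new ones. Both maintain a solution for each price of a center that is a power of two. Both reach $k$ centers by interpolating between two consecutive prices.

\medskip
The appendix contains further related work, the origins of the ideas that we reuse, and all proofs omitted from the main text.

\section{Lower bounds against an adaptive adversary}

Let $f\ge k$ be an integer. Consider a deterministic algorithm that, for every $t$, makes at most $tf$ distance queries during the first $t$ updates. Let $D=16f$, and let $\ell\ge1$ be an integer with $k(D+1)^\ell\le n/2$.

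\paragraph{Strategy of the adversary.}
We use a version of the adversary of~\cite{FHW}. It keeps a graph $G$ on $n$ vertices, initially without edges. A vertex is \emph{open} if its degree is less than $D$, and \emph{closed} otherwise. Let $G^+$ be $G$ together with all edges between open vertices. A query $(x,y)$ is answered by $\min\{\ell,\dist_{G^+}(x,y)\}$. If the answer is less than $\ell$, a shortest $x$--$y$ path of $G^+$ is added to $G$. The adversary first inserts all $n$ vertices as points. Then it deletes closed points, one at a time, until $P$ contains none.

\begin{lemma}\label{lem:adv}
When the adversary stops, the following holds.
\begin{enumerate}
\item If $G'$ arises from $G$ by adding edges between points of $P$, then the metric $\min\{\ell,\dist_{G'}\}$ agrees with all answers.
\item For every set $S$ of at most $k$ vertices, at most $k(D+1)^\ell$ vertices $x$ satisfy $\dist_G(x,S)\le\ell$, and at least $n/4$ points of $P$ do not.
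\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:lower}
Let $f\ge\max\{k,2\}$ and $\Delta\ge\log n$. A deterministic algorithm with at most $f$ distance queries per update, amortized, has ratio
\begin{enumerate}
\item[(a)] $\Omega(\log n/\log f)$ for each of our problems, if it reports $\apx$;
\item[(b)] $\Omega(\min\{k,\log n/\log f\})$ for $k$-center, if it reports only centers;
\item[(c)] $\Omega(\log n/(p+\log f))$ for $(k,p)$-clustering, if it reports only centers.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a) and (b), take $\ell$ as large as possible. Since $2k\le D+1$, we have $\log n/\log(D+1)-2\le\ell\le\log n$. Every ratio is at least 1, so we may assume $\ell\ge1$, and $k\ge2$ in (b).

(a) For $G'=G$, every set of $k$ centers leaves $n/4$ points at distance $\ell$. Hence the optimum is at least $(n/4)^{1/p}\ell$ for $(k,p)$-clustering, and at least $\ell$ for the sums of radii and diameters. If instead $G'$ contains all edges inside $P$, the optima are at most $n^{1/p}$ and $1$, respectively. The algorithm reports the same value in both cases, so its ratio is at least $\ell/4$.

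(b) Let $S$ be the reported centers. Pick $x\in P$ with $\dist_G(x,S)>\ell$, and let $j=\min\{\ell,k-1\}$. Put each vertex $v$ into layer $\min\{j,\dist_G(x,v)\}$. Obtain $G'$ by joining all points of $P$ that share a layer. No edge skips a layer, $x$ is in layer $0$, and $S$ is in layer $j$. So $S$ has cost at least $j$. One center per layer gives cost at most 1 with at most $j+1\le k$ centers.

(c) Take the largest $\ell$ with $k(2^p(D+1))^\ell\le n/2$. Obtain $G'$ by joining all points $x\in P$ with $\dist_G(x,S)>\ell$. They stay at distance $\ell$ from $S$, so the $p$-th power of the cost of $S$ is at least $n\ell^p/4$. With one of them as the only center it is at most $n+k(D+1)^\ell\ell^p\le3n/2$. The ratio is at least $\ell/6$.
\end{proof}

\section{A dynamic summary}

From now on we assume that $T$ is an integer with $T\ge64k$ and $T\ge8\ln n$. Increasing $T$ to ensure this does not affect bounds of the form $\tO(T)$. A \emph{$\tau$-bundle} is a set of exactly $T$ points with pairwise distances greater than $\tau$. A \emph{partition routine with stretch $\kappa$} receives a set $U$ of at most $n$ points and a number $\tau>0$. In time $\tO(|U|T)$, it partitions $U$ into $\tau$-bundles and $\tO(T)$ sets of diameter at most $\kappa\tau$.

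\subsection{Partition routines}

A \emph{group} is a set of exactly $T$ points with diameter at most $6\tau$.

\begin{lemma}\label{lem:group}
In deterministic time $O(|U|T)$ we can partition $U$ into $\tau$-bundles, groups, and fewer than $T$ sets of diameter at most $2\tau$.
\end{lemma}

\begin{proof}
We process the points one by one and maintain a \emph{pool} $A$ of processed points that have not been output. We store the graph on $A$ whose edges are the pairs at distance at most $\tau$, and a maximal independent set $I$ of this graph. Each point of $A$ has an \emph{owner}: itself if it is in $I$, and otherwise one of its neighbors in $I$. Each owner keeps a list of the points it owns. Before each new point we have $|I|<T$.

To process $x$, compute its distances to $I$. Let $Z$ be the set of points whose owner is within distance $2\tau$ of $x$. Every point of $Z$ is within distance $3\tau$ of $x$, and $Z$ contains every point of $A$ within distance $\tau$ of $x$. Read the owners' lists until $Z$ is exhausted or $T-1$ points have been found.
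\begin{itemize}
\item If $T-1$ points are found, output them together with $x$ as a group and remove them from $A$.
\item Otherwise, compute the distances from $x$ to $Z$, and add $x$ with its edges to $A$.
\end{itemize}
Then \emph{repair} $I$: each point without an owner, in turn, takes a neighbor in $I$ as its owner if it has one, and joins $I$ if not. As long as $|I|\ge T$, output $T$ points of $I$ as a bundle, remove them from $A$, and repair again. When all points are processed, output for each owner the set of points it owns.

Apart from removals and repairs, each point takes time $O(T)$ and creates fewer than $T$ edges. Let each point store the list of its neighbors in $I$. A point leaves $I$ only when it leaves $A$. So it joins $I$ at most once and leaves $A$ at most once, each time at a cost of $O(1)$ plus its degree. A point of $A$ loses its owner only when the edge to that owner disappears. Thus removals and repairs take total time linear in the number of points and edges, which is $O(|U|T)$.
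\end{proof}

Next we recurse on delegates of the groups. Delegates may end up in bundles, and their groups are then left uncovered. To control this loss we try $T$ disjoint sets of delegates.

\begin{lemma}\label{lem:rec}
Let $|U|<T^h$. In deterministic time $O(h|U|T)$ we can find disjoint $\tau$-bundles in $U$, of total size $b$ say, and at most $hT$ disjoint subsets of $U$ of diameter at most $12h\tau$ that cover all but at most $b$ points of $U$. These subsets may intersect the bundles.
\end{lemma}

\begin{proof}
For $h=1$, use singletons. For $h>1$, apply Lemma~\ref{lem:group}, and let $b_0$ be the total size of its bundles. If it returns no group, we are done. Otherwise, for $j=1,\dots,T$, let $U_j$ consist of the $j$-th point of every group. Then $|U_j|<T^{h-1}$, and we recurse on each $U_j$, obtaining bundles of total size $b_j$. All bundles found are disjoint, and we return them all, so $b=b_0+\sum_{j\ge1}b_j$.

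Choose $j\ge1$ with the smallest $b_j$. In each subset returned for $U_j$, replace every point by its group. This increases diameters by at most $12\tau$. Return the resulting sets and the fewer than $T$ sets of diameter at most $2\tau$ from Lemma~\ref{lem:group}. At most $b_0+Tb_j\le b$ points are uncovered. Since $\sum_j|U_j|\le|U|$, each level of the recursion takes time $O(|U|T)$.
\end{proof}

\begin{lemma}\label{lem:routine}
There is a deterministic partition routine with stretch $12(1+\log n/\log T)$. For a metric that is fixed in advance, there is also a randomized one with stretch $2$, whose output is always correct and whose time bound holds in expectation.
\end{lemma}

\subsection{Maintaining cells and certificates}

Fix a partition routine and round its stretch $\kappa=O(\log n)$ up to a power of two. A \emph{carving rule} receives a bundle and returns, in time $\tO(T^2)$, disjoint subsets of it with at least $T/2$ points in total. We call these subsets \emph{certificates}.

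\begin{lemma}\label{lem:summary}
Given a partition routine and a carving rule, we can maintain the following in amortized update time $\tO(T)$.
\begin{enumerate}
\item A partition of $P$ into $m=\tO(T)$ \emph{cells}. Each cell has a \emph{scale} $\tau$, which is zero or a power of two, and diameter at most $2\kappa\tau$.
\item A partition of the points in cells of positive scale into \emph{live certificates}. Each live certificate consists of at least half of the points of a certificate carved from a $\tau$-bundle, and its points lie in cells of scale $\tau$.
\item A set $X\subseteq P$ with one point $x$ from each cell. Its weight $w(x)$ is the size of the cell, and we store $\sigma(x)=2\kappa\tau$, where $\tau$ is the scale of the cell. Per update, amortized $O(\log n)$ points of $X$ are inserted, deleted, or reweighted.
\end{enumerate}
\end{lemma}

It remains to cluster $X$ in time $\tO(m)$ per change. We write $B(x,r)=\{y\in X:d(x,y)\le r\}$. Both algorithms use the following data structure.

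\begin{lemma}\label{lem:sep}
Let $X$ be a set of at most $m$ points with nonnegative weights, where each change inserts, deletes, or reweights one point. Fix $a\ge0$, $b\ge2a$, and $\theta$. In amortized time $\tO(m)$ per change we can maintain a maximal subset $F$ of $\{x\in X:w(B(x,a))\ge\theta\}$ with pairwise distances greater than $b$, and a nearest point of $F$ for each $x\in X$.
\end{lemma}

\section{Algorithm for $(k,p)$-clustering}

Let $1\le p<\infty$. We use the carving rule that returns the whole bundle as one certificate. For a function $g\ge0$ on $X$, write $\|g\|=(\sum_{x\in X}w(x)g(x)^p)^{1/p}$. If $|X|\le k$, we output $X$. So assume $|X|>k$, and let $\OPT_X$ be the minimum of $\|d(\cdot,\Gamma)\|$ over all $\Gamma\subseteq X$ with $|\Gamma|=k$.

\paragraph{Data structure.}
Let $\cR$ consist of the powers of two from $2^{-6}$ up to the first one above $n\Delta$. A \emph{ball} is a pair $(x,r)\in X\times\cR$. For $\lambda\in\cR$, it is \emph{$\lambda$-heavy} if $r^p\,w(B(x,r))\ge\lambda^p$. For all $r,\lambda\in\cR$, we use Lemma~\ref{lem:sep} to maintain a maximal set $F(r,\lambda)$ of centers of $\lambda$-heavy balls of radius $r$ with pairwise distances greater than $16r$. For all $c\in X$ and $r\in\cR$ we also maintain $w(B(c,r))$ and
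\[
\Phi(c,r)=\sum_{x\in X}w(x)\min\{d(x,c),r\}^p .
\]
All of this takes amortized time $\tO(m)$ per change of $X$.

\paragraph{Computing a solution.}
Two balls $(x,r)$ and $(x',r')$ \emph{conflict} if $d(x,x')\le8\max\{r,r'\}$.

\begin{lemma}\label{lem:kballs}
In time $\tO(m)$ we can find $\lambda$ with $\lambda,2\lambda\in\cR$ and exactly $k$ balls $(x_i,r_i)$ with $x_i\in F(r_i,\lambda)\cup F(r_i,2\lambda)$, such that no two of them conflict, and for every $2\lambda$-heavy ball $(y,r)$ some $i$ satisfies $r_i\le r$ and $d(y,x_i)\le56r$.
\end{lemma}

Let $c_i$ minimize $\Phi(c,r_i)$ over $c\in B(x_i,2r_i)$. We output $S=\{c_1,\dots,c_k\}$. To estimate its cost, let $\rho(x)$ be the smallest $r\in\cR$ for which $(x,r)$ is $2\lambda$-heavy. It exists because $(x,2\lambda)$ is $2\lambda$-heavy. The sets $B(x_i,4r_i)$ are disjoint, so we can define
\[
e(x)=\begin{cases}\min\{58\rho(x),d(x,c_i)\}&\text{if }x\in B(x_i,3r_i),\\ 58\rho(x)&\text{if there is no such }i.\end{cases}
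\]
By Lemma~\ref{lem:kballs}, $d(x,S)\le e(x)$. If $x\in B(x_i,3r_i)$, then $x_i$ is the stored nearest point of $x$ in $F(r_i,\lambda)$ or in $F(r_i,2\lambda)$. Hence $S$ and $e$ can be computed in time $\tO(m)$.

\begin{lemma}\label{lem:estimate}
$\|e\|\le1000\,\OPT_X$.
\end{lemma}

\begin{theorem}\label{thm:kp}
For all $1\le p\le\infty$ and $T\ge\max\{k,2\}$, there is a deterministic dynamic algorithm for $(k,p)$-clustering with amortized update time $\tO(T)$ and ratio $O(1+\log n/\log T)$. The constant in the ratio does not depend on $p$.
\end{theorem}

\begin{proof}
Let $p<\infty$. We report $S$ and $\apx=\|\sigma\|+\|e\|$, where $S=X$ and $e=0$ if $|X|\le k$. By Minkowski's inequality, $\apx$ is at least the cost of $S$ on $P$.

Let $\Gamma^*$ be an optimal solution for $P$. A live certificate of scale $\tau$ has at least $T/2\ge2k$ points with pairwise distances greater than $\tau$. At most $k$ of them are within distance $\tau/2$ of $\Gamma^*$, so at least half are not. Summing over the live certificates gives $\|\sigma\|^p\le2(4\kappa)^p\,\OPT^p$, and so $\|\sigma\|\le8\kappa\,\OPT$. Moving each point of $\Gamma^*$ to a nearest point of $X$ shows $\OPT_X\le2(\OPT+\|\sigma\|)$. By Lemma~\ref{lem:estimate}, $\apx=O(\kappa)\OPT$. The theorem follows from Lemmas~\ref{lem:routine} and~\ref{lem:summary}.

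For $k$-center take $p=\lceil\log n\rceil$. Then the $L_p$-norm of a vector with at most $n$ entries lies between its $L_\infty$-norm and twice that norm.
\end{proof}

\section{Algorithms for $k$-sum-of-radii and $k$-sum-of-diameters}

Let $\OPT$ be the optimal sum of radii. If $|P|\le k$, we output singletons. Otherwise $1/2\le\OPT\le\Delta$. We run one copy of the algorithm for each guess $\Lambda\in\{1,2,4,\dots,2^{\lceil\log\Delta\rceil}\}$. Each copy outputs a feasible solution or nothing, and for $\OPT\le\Lambda$ it outputs a solution of cost $O(\kappa\Lambda)$.

\subsection{Certificates}

We cannot afford to enlarge all $k$ balls by the diameters of arbitrary cells. We therefore carve certificates which show that the optimum is expensive near each large cell.

Let $z=\Lambda/k$, and let $Q$ be a bundle. We run one round for each $R=z,2z,4z,\dots$, up to the first value that is at least $2\Lambda$. In round $R$ we go through all $x\in Q$. While at least $2R/z$ remaining points of $Q$ are within distance $R$ of $x$, we remove exactly $2R/z$ of them as a certificate of \emph{radius} $R$. If at least $T/2$ points remain after the last round, they form one more certificate, which we call \emph{void}. This is a carving rule with running time $O(T^2\log(2k))$.

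Say that $X$ is \emph{$H$-feasible} if there are $k$ balls in the metric space, of total radius at most $H$, such that each $x\in X$ lies in one of them whose radius is at least $\sigma(x)$. We fix $H=256\kappa\Lambda$, which is a power of two.

\begin{lemma}\label{lem:fat}
If $\OPT\le\Lambda$, then $X$ is $H$-feasible.
\end{lemma}

\subsection{Covering the summary}

A \emph{cover} is a list of centers from $X$ together with an assignment of each $x\in X$ to one of them. The \emph{radius} of a center $c$ is the maximum of $d(x,c)+\sigma(x)$ over the points assigned to it, or zero if there are none. The \emph{cost} of a cover is the sum of its radii. The balls with these centers and radii cover $P$.

Points with $\sigma(x)>H$ are kept aside, and the copy outputs nothing while there is such a point. By Lemma~\ref{lem:fat} this happens only if $\OPT>\Lambda$. So we assume $\sigma\le H$.

\paragraph{A cover for each price.}
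A \emph{price} is a power of two $\lambda$ with $H/(2k)<\lambda\le2H$. Fix a price, and let $r$ range over the powers of two in $[\lambda,8H]$. Put $s(x)=\max\{\lambda,\sigma(x)\}$ and $X_r=\{x\in X:s(x)\le r\}$. For a set $Z$, write $s(Z)=\sum_{x\in Z}s(x)$.

We maintain a set $Y\subseteq X$, which plays the role of a dual solution. A pair $(x,r)$ is \emph{tight} if $x\in X_r$ and $s(Y\cap X_r\cap B(x,r))\ge r$. After each change we scan $X$ and add to $Y$ every point that, when scanned, is in no tight pair. Adding $x$ makes $(x,s(x))$ tight. A point leaves $Y$ only when it leaves $X$.

For each $r\ge2\lambda$ we maintain a maximal set $F_r$ with pairwise distances greater than $2r$ among the points $x$ for which $(x,r)$ is tight. A pair $(x,r)$ with $x\in F_r$ is a \emph{root} if $d(x,F_{r'})>2r'$ for all $r'>r$. The balls $B(x,r)$ of the roots are disjoint. A point of $Y\cap X_\lambda$ is \emph{lone} if it lies in none of these balls. The centers of the cover are the points of the roots and the lone points. We assign $x\in X$ as follows.
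\begin{itemize}
\item If $(x,r)$ is tight for some $r\ge2\lambda$, move from $x$ to a point of $F_r$ within distance $2r$. While the current pair is not a root, move to a point of some $F_{r'}$, with larger $r'$, within distance $2r'$. Assign $x$ to the root reached.
\item Otherwise $(x,\lambda)$ is tight, so a nearest point $y$ of $Y\cap X_\lambda$ is within distance $\lambda$. Assign $x$ to $y$ if $y$ is lone, and otherwise to the root whose ball contains $y$.
\end{itemize}

\begin{lemma}\label{lem:price}
The cover for price $\lambda$ can be maintained in amortized time $\tO(m)$ per change of $X$. Suppose that $X$ is $H$-feasible and that the cover has $q$ centers. Then $E=8H+\lambda(k-q)$ is nonnegative, the cover costs at most $48H+34E$, and each radius is at most $40H$. If $\lambda=2H$, then $q\le k$.
\end{lemma}

\begin{lemma}\label{lem:merge}
From these covers we can compute in time $\tO(m)$ either a cover with at most $k$ centers or nothing. If $X$ is $H$-feasible, we obtain a cover of cost $O(H)$.
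\end{lemma}

We output the cheapest solution over all guesses and report its cost. Some guess satisfies $\OPT\le\Lambda\le2\OPT$, so the ratio is $O(\kappa)$. Assigning each cell to the center of its point in $X$ partitions $P$ into sets whose diameters are at most twice the radii. The optimal sum of diameters is at least $\OPT$, so reporting twice the cost gives the ratio $O(\kappa)$ for that problem too. The two routines of Lemma~\ref{lem:routine} now give the following theorem.

\begin{theorem}\label{thm:sr}
For every $T\ge\max\{k,2\}$, there are deterministic dynamic algorithms for $k$-sum-of-radii and $k$-sum-of-diameters with amortized update time $\tO(T)$ and ratio $O(1+\log n/\log T)$. If the metric is fixed in advance, there are randomized algorithms with ratio $O(1)$ and expected amortized update time $\tO(k)$, even when the updates are chosen adaptively.
\end{theorem}

Adaptive updates do no harm to the randomized algorithms. Each call of the partition routine is always correct and uses fresh randomness, and the total input size of all calls is bounded on every execution.

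\section{The optimal trade-off}

\begin{theorem}\label{thm:tradeoff}
There is an absolute constant $c$ with the following property. Let $\Delta\ge\log n$ and $k\log^c(n\Delta)\le f\le n$. For $(k,p)$-clustering with any $1\le p\le\infty$, for $k$-sum-of-radii, and for $k$-sum-of-diameters, the best ratio of a deterministic algorithm with amortized update time $O(f)$ is $\Theta(\log n/\log f)$. For $k$-center algorithms that report only centers, it is $\Theta(\min\{k,\log n/\log f\})$.
\end{theorem}

\begin{proof}
The lower bounds are Theorem~\ref{thm:lower}. Let $L=\log(n\Delta)$, and choose $c\ge2$ so that the update times in Theorems~\ref{thm:kp} and~\ref{thm:sr} are $O(TL^{c-1})$. Take $T=\lceil f/L^{c-1}\rceil\ge kL$. The update time is $O(f)$ and $\log f\le c\log T$, so the ratio is $O(\log n/\log f)$. If $k<\log n/\log f$ and only centers are required, use instead the deterministic $k$-center algorithm of~\cite[Theorem~4]{BEF}. It has ratio $O(k)$ and amortized update time $O(k\log n\log\Delta)$.
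\end{proof}

Inserting $n$ points with $T=k+\lceil\log n\rceil$ gives a static algorithm.

\begin{corollary}\label{cor:static}
For $n$ unweighted points, $k$-median has a deterministic $O(\log n/(\log k+\log\log n))$-approximation algorithm with running time $\tO(nk)$. For the sum of squared distances, the ratio is the square of this bound.
\end{corollary}

For $\Delta\le n^{O(1)}$, both ratios match the lower bounds that Costa and Farokhnejad~\cite{CF} prove for deterministic algorithms with this running time.

\appendix

\section{Related work}

\paragraph{$k$-center.}
Chan, Guerquin, and Sozio~\cite{CGS} gave a randomized $(2+\epsilon)$-approximation with update time $\tO(k^2/\epsilon)$. Bateni et al.~\cite{BEF}, whose paper incorporates~\cite{FHW}, reduced this to $\tO(k/\epsilon)$. Grilnberger and Skarlatos~\cite{GS} give a randomized $O(1)$-approximation with worst-case update time $\tO(k)$ and constant recourse under adaptive updates. They note that the known lower bound excludes a deterministic version for some values of $k$. Theorem~\ref{thm:tradeoff} shows that, for amortized time and $\Delta\le n^{O(1)}$, a deterministic constant ratio is possible exactly when $k=O(1)$ or $k=n^{\Omega(1)}$, if only centers are reported.

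Several of our ingredients come from~\cite{FHW}: the adversary, the two-stage design, the use of a surplus of separated points to survive deletions, and the amortization behind Lemma~\ref{lem:sep}. The new step in Theorem~\ref{thm:lower}(b) is to build the layers around a point that is far from all reported centers.

\paragraph{$k$-median and $k$-means.}
Randomized dynamic $O(1)$-approximations were given in~\cite{HK,BCLP,BCF}, and Fan~\cite{Fan} achieves worst-case update time $\tO(k)$. The deterministic static algorithms of Guha et al.~\cite{GMMO} and of Costa and Farokhnejad~\cite{CF} use hierarchical partitions. The ratio in~\cite{CF} grows additively with the number of levels, as the diameter does in Lemma~\ref{lem:rec}. Bounds like Theorem~\ref{thm:lower}(c) appear in~\cite{Chang,FHW} for $k=1$ and in~\cite{CF} for general $k$.

Measuring a ball by its radius times its weight is due to Mettu and Plaxton~\cite{MP03}. Our choice of the centers $c_i$ is a one-step version of their descent, and is related to the robust centers of~\cite{FLNS}. Our randomized partition routine is a variant of successive sampling~\cite{MP04}.

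\paragraph{$k$-sum-of-radii and $k$-sum-of-diameters.}
Charikar and Panigrahy~\cite{CP} gave a primal-dual constant-factor approximation, and Buchem et al.~\cite{BERW} improved the ratio for $k$-sum-of-radii to $3+\epsilon$. Henzinger, Leniowski, and Mathieu~\cite{HLM} treat a dynamic variant with opening costs in doubling metrics. Lemma~\ref{lem:merge} adapts the way two Lagrangian solutions are combined in~\cite{CP}. Testing only the dual constraints centered at the point being added is an idea of~\cite{FHW}.

\section{Lower bounds against an adaptive adversary}

\subsection{Proof of Lemma~\ref{lem:adv}}

A shortest path in $G^+$ contains at most two open vertices, and if it contains two, they are consecutive. So a query adds at most one edge, and this edge joins open vertices. Hence all degrees stay at most $D$. The first $n+\lfloor n/4\rfloor$ updates add at most $5nf/4$ edges, which close at most $5nf/(2D)<n/4$ vertices. Only closed points are deleted, so the adversary stops with $|P|\ge3n/4$. At most $k(D+1)^\ell\le n/2$ vertices are within distance $\ell$ of $S$ in $G$. This proves the second claim.

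Over time, $G$ only gains edges and $G^+$ only loses edges. At the end all points of $P$ are open, so $G\subseteq G'\subseteq G^+$. Thus $G'$ contains the path behind every answer below $\ell$. It is also a subgraph of $G^+$ at the time of every answer, so it contains no path shorter than that answer. This proves the first claim. \qed

\section{A dynamic summary}

\subsection{Proof of Lemma~\ref{lem:routine}}

\paragraph{Deterministic routine.}
Apply Lemma~\ref{lem:rec} with $h=\lfloor\log n/\log T\rfloor+1$. If $b\ge|U|/2$, output the bundles; otherwise output the sets of small diameter. Either way we output disjoint sets containing at least half of $U$. Repeat on the remaining points. This takes time $O(h|U|T)$ in total and outputs $O(hT\log n)$ sets of diameter at most $12h\tau$.

\paragraph{Randomized routine.}
While $|U|\ge T$, run the following round. Draw $4T$ independent uniform points of $U$, and keep each one that has distance greater than $\tau$ from all points kept before it. If at least $T$ points are kept, output $T$ of them as a bundle. Otherwise, find the points of $U$ within distance $\tau$ of a kept point. If they make up at least half of $U$, output them as fewer than $T$ sets of diameter at most $2\tau$. If not, the round \emph{fails}. Output points are removed from $U$. Once $|U|<T$, output singletons.

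Call a draw \emph{good} if it is kept, or if at least half of $U$ is already within distance $\tau$ of a kept point. Given the past, each draw is good with probability at least $1/2$. A failed round has fewer than $T$ good draws. By the Chernoff bound, a round fails with probability at most $e^{-T/4}\le n^{-2}$. There are at most $n$ successful rounds, so the expected number of failed rounds is $O(1)$, and each takes time $O(|U|T)$. A round that outputs a bundle takes time $O(T^2)$ and removes $T$ points. The other successful rounds halve $U$. So the expected time is $O(|U|T)$, and there are $O(T\log n)$ sets besides the bundles. \qed

\subsection{Proof of Lemma~\ref{lem:summary}}

\paragraph{Preprocessing.}
Given a set $W$ and a number $\tau$, call the partition routine, carve certificates from the bundles, and repeat on the uncarved points of the bundles. The number of points at least halves each time. So in time $\tO(|W|T)$ we partition $W$ into certificates carved from $\tau$-bundles and $\tO(T)$ sets of diameter at most $\kappa\tau$.

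We build the summary of a set $U$ from large scales to small ones. Let $\tau_j=2^{\lceil\log\Delta\rceil-j}$, and let $J$ be the first index with $\kappa\tau_J<1$. Start with $W_0=U$ and $\cK_0=\{U\}$. For $j=1,\dots,J$, apply the above procedure to $W_{j-1}$ and $\tau_j$. Let $\cK_j$ be the resulting family of sets of diameter at most $\kappa\tau_j$, and let $W_j$ be its union. The certificates of step $j$ partition $W_{j-1}\setminus W_j$.

The cells of scale $\tau_j$ are the nonempty sets $K\setminus W_j$ with $K\in\cK_{j-1}$. Their diameter is at most $\kappa\tau_{j-1}=2\kappa\tau_j$. The sets in $\cK_J$ are singletons and become the cells of scale zero. This takes time $\tO(|U|T)$ and yields $\tO(T)$ cells.

\paragraph{Update operation.}
We partition $P$ into blocks $P_0,\dots,P_{\lceil\log n\rceil}$, each with its own summary. To insert a point, find the smallest $i$ with $1+|P_0|+\dots+|P_i|\le2^i$. Move the new point and the points of $P_0,\dots,P_{i-1}$ into $P_i$. Discard the summaries of these blocks, and build that of $P_i$ from scratch.

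To delete a point, remove it from its cell and from its live certificate, if any. If fewer than half of the original points of that certificate remain, \emph{dissolve} it: remove its remaining points from their cells and their block, and insert them again one by one. When a point of $X$ is removed from its cell, another point of the cell replaces it in $X$. Empty cells are discarded. Removing points does not increase diameters, and dissolving a certificate does not touch any other live certificate. So the first two properties are preserved.

\paragraph{Update time.}
A dissolved certificate reinserts fewer points than the adversary has deleted from it. So reinsertions at most double the number of updates. When $P_i$ is rebuilt, it has at most $2^i$ points. By the minimality of $i$, more than $2^{i-1}$ of them have just entered it. Between two insertions of a point, it only moves to higher blocks. Hence the total size of all rebuilt blocks is $O(\log n)$ times the number of updates. This bounds the running time. It also bounds the number of changes to $X$: a rebuild inserts at most one point into $X$ per point of the block, a removal causes at most two changes, and every deletion from $X$ follows an insertion. \qed

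\subsection{Proof of Lemma~\ref{lem:sep}}

For each $x\in X$, store $w(B(x,a))$ and a search tree of the points of $F$ ordered by distance from $x$. These can be updated in time $\tO(m)$ per change of $X$ or $F$. After a change of $X$, remove from $F$ the points that were deleted or whose ball now has weight less than $\theta$. Then scan $X$, adding every point that can be added.

The balls $B(x,a)$ with $x\in F$ are disjoint, and a change of $X$ affects only the ball that contains the changed point. So it removes at most one point from $F$. The number of additions to $F$ is at most the number of removals plus the number of insertions into $X$. Hence $F$ changes $O(1)$ times per change of $X$, amortized. \qed

\section{Algorithm for $(k,p)$-clustering}

\subsection{Proof of Lemma~\ref{lem:kballs}}

Let $M(\lambda)$ be the set of balls $(x,r)$ with $x\in F(r,\lambda)$ and $d(x,F(r',\lambda))>16r$ for all $r'<r$. All these sets can be read off the stored nearest points in time $\tO(m)$. No two balls of $M(\lambda)$ conflict. We need two further facts.

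\emph{(A) For each $\lambda$-heavy ball $(y,r)$ there is $(x,r')\in M(\lambda)$ with $r'\le r$ and $d(y,x)\le48r$.} Move from $y$ to a point of $F(r,\lambda)$ within distance $16r$. As long as the current ball is not in $M(\lambda)$, move by at most 16 times its radius to a point of some $F(r',\lambda)$ with smaller $r'$. The total distance is at most $16r+16(r+r/2+\cdots)=48r$.

\emph{(B) If $(x,r)\in M(\lambda)$ conflicts with a $\lambda$-heavy ball $(x',r')$, then $r\le r'$.} Otherwise $r'\le r/2$, and $d(x,F(r',\lambda))\le8r+16r'\le16r$, contrary to the definition of $M(\lambda)$.

For $\lambda=2^{-6}$, the set $M(\lambda)$ contains $(x,2^{-6})$ for every $x\in X$, so $|M(\lambda)|>k$. For the largest $\lambda\in\cR$, all heavy balls have radius at least $\lambda/n>\Delta$ and conflict with each other, so $|M(\lambda)|\le1$. Choose $\lambda$ with $|M(\lambda)|>k\ge|M(2\lambda)|$.

Start with the family $M(2\lambda)$. Take the balls of $M(\lambda)$ one at a time. For each, delete the balls of $M(2\lambda)$ that conflict with it and then insert it. The family never contains a conflict. Its size grows by at most one per step and would end above $k$, so we can stop when it is exactly $k$.

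By (B), a ball $(x,r)\in M(\lambda)$ conflicts only with balls $(x',r')\in M(2\lambda)$ that satisfy $r'\ge r$ and $d(x,x')\le8r'$. Such an $x'$ is the unique nearest point of $x$ in $F(r',2\lambda)$. So all conflicts are found in time $\tO(m)$.

Finally, let $(y,r)$ be $2\lambda$-heavy. By (A), some $(x',r')\in M(2\lambda)$ has $r'\le r$ and $d(y,x')\le48r$. If this ball was deleted, then by (B) the family contains a ball of radius at most $r'$ whose center is within distance $8r'$ of $x'$. \qed

\subsection{Proof of Lemma~\ref{lem:estimate}}

Let $\Gamma\subseteq X$ be optimal with $|\Gamma|=k$. Call $i$ \emph{empty} if $B(x_i,2r_i)$ contains no point of $\Gamma$. Call $i$ \emph{matched} to $\gamma$ if $\gamma\in B(x_i,2r_i)$ and $\gamma$ is the only point of $\Gamma$ in $B(x_i,4r_i)$. For each remaining $i$, the set $B(x_i,4r_i)$ contains at least two points of $\Gamma$. Let $k_0,k_1,k_2$ be the numbers of indices of these three kinds.

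The sets $B(x_i,4r_i)$ are disjoint, so $k_1+2k_2\le k=k_0+k_1+k_2$. Thus $k_2\le k_0$, and $k-k_1\le2k_0$ points of $\Gamma$ are unmatched. If $i$ is empty, all points of $B(x_i,r_i)$ have distance greater than $r_i$ from $\Gamma$. This ball is $\lambda$-heavy, so $k_0\lambda^p\le\OPT_X^p$.

We bound $\sum_x w(x)e(x)^p$ over four classes of points, putting each point into the first class that applies.

\emph{Class 1: $\rho(x)=2^{-6}$.} Lemma~\ref{lem:kballs} gives an $i$ with $r_i=2^{-6}$ and $d(x,x_i)<1$. Then $x=x_i=c_i$ and $e(x)=0$.

\emph{Class 2: $x\in Z_i:=B(x_i,3r_i)$, where $i$ is matched to some $\gamma$.} We have $\Phi(c_i,r_i)\le\Phi(\gamma,r_i)$, and each point outside $Z_i$ contributes $w(x)r_i^p$ to both sides. For $x\in Z_i$, all points of $\Gamma$ other than $\gamma$ are farther than $r_i$ from $x$. Therefore
\[
\sum_{x\in Z_i}w(x)\min\{d(x,c_i),r_i\}^p\le\sum_{x\in Z_i}w(x)\min\{d(x,\gamma),r_i\}^p\le\sum_{x\in Z_i}w(x)d(x,\Gamma)^p .
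\]
On $Z_i$ we have $e(x)\le d(x,c_i)\le5r_i$, so $e(x)\le5\min\{d(x,c_i),r_i\}$. This class contributes at most $5^p\,\OPT_X^p$.

\emph{Class 3: $\rho(x)\le8d(x,\Gamma)$.} This class contributes at most $464^p\,\OPT_X^p$.

\emph{Class 4: all other points.} Let $\gamma\in\Gamma$ be nearest to $x$. We claim that $\gamma$ is unmatched. Suppose it is matched to $i$. Since $x\notin Z_i$, we have $d(x,\gamma)>r_i$. Let $r$ be the smallest power of two with $r\ge4d(x,\gamma)$. Then $B(x,r)\supseteq B(x_i,r_i)$ and $r\ge2r_i$. So either $(x,r)$ is $2\lambda$-heavy or $r$ exceeds all values in $\cR$. In both cases $\rho(x)\le r<8d(x,\gamma)$, which puts $x$ into an earlier class.

Now fix an unmatched $\gamma$. Let $Z$ be the set of points in Class 4 whose nearest center is $\gamma$, and let $x^*\in Z$ have the largest value $\rho^*=\rho(x^*)$. All points of $Z$ are within distance $\rho^*/8$ of $\gamma$, so $Z\subseteq B(x^*,\rho^*/2)$. Since $\rho^*/2\in\cR$ and $(x^*,\rho^*/2)$ is not $2\lambda$-heavy, $Z$ contributes at most $(58\rho^*)^pw(Z)<(232\lambda)^p$. In total, Class 4 contributes at most $2k_0(232\lambda)^p\le2\cdot232^p\,\OPT_X^p$.

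Altogether, $\|e\|\le(5+464+464)\,\OPT_X$. \qed

\section{Algorithms for $k$-sum-of-radii and $k$-sum-of-diameters}

\subsection{Proof of Lemma~\ref{lem:fat}}

We first show that a ball of radius $\rho\le\Lambda$, with any center, contains at most $2+8\rho/z$ points of any certificate $C$. Suppose it contains $x\in C$. Let $R'$ be the first round with $R'\ge2\rho$, so that $2R'/z\le\max\{2,8\rho/z\}$. If $C$ was carved in round $R'$ or earlier, then $|C|\le2R'/z$. Otherwise all of $C$ remained after round $R'$, and at that time fewer than $2R'/z$ remaining points were within distance $R'$ of $x$.

Take an optimal solution for $P$, with radii $\rho_1,\dots,\rho_k$. Its balls contain at most $2k+8\Lambda/z=10k$ points of any certificate. A live void certificate would have at least $T/4>10k$ points in $P$, so there is none. A live certificate $C$ of radius $R$ has at least $R/z$ points, so
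\begin{equation}\label{eq:cert}
R\le\sum_{j:\ \text{ball } j\text{ meets }C}(2z+8\rho_j).
\end{equation}
Its diameter is at most $2R$. Its scale $\tau$ satisfies $\tau<2R$, because it originally contained at least two points of a $\tau$-bundle.

We now enlarge the optimal balls so that each live certificate lies in a ball of radius at least its scale. First, triple all radii. This handles every $C$ that meets an original ball of radius at least $R$. Call the other live certificates \emph{exposed}. Scan them in order of nonincreasing radius, and \emph{choose} one if no original ball meets both it and a certificate chosen earlier. By~\eqref{eq:cert}, the radii of the chosen certificates sum to at most $2kz+8\Lambda=10\Lambda$.

For each chosen $C$, of radius $R$, take an original ball that meets it, say with center $o$, and raise its radius to $7R$. Its original radius was less than $R$, so this is an increase, and the new ball contains $C$. Suppose $C'$ was rejected because of $C$. Then $C'$ has radius at most $R$, and some original ball of radius less than $R$ meets both $C$ and $C'$. So every point of $C'$ is within distance $R+2R+2R+2R=7R$ of $o$. The scales of $C$ and $C'$ are less than $2R$, so both are handled.

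The total radius is now at most $73\Lambda$. Multiplying all radii by $2\kappa$ gives total radius at most $146\kappa\Lambda\le H$, and each $x\in X$ lies in a ball of radius at least $\sigma(x)$. \qed

\subsection{Proof of Lemma~\ref{lem:price}}

\paragraph{Update time.}
For all pairs $(x,r)$ we store $s(Y\cap X_r\cap B(x,r))$. We also store the points of $Y\cap X_\lambda$ in a search tree for each $x$, ordered by distance from $x$. A change of $X$ or $Y$ then takes time $\tO(m)$, and each point inserted into $X$ joins $Y$ at most once. To maintain $F_r$, apply Lemma~\ref{lem:sep} to $X_r$ with $a=\theta=r$ and $b=2r$, giving weight $s(y)$ to $y\in Y$ and weight zero to all other points. The stored nearest points determine the roots, the lone points, and the assignment in time $\tO(m)$.

\paragraph{The set $Y$ is sparse.}
For every $r$,
\begin{equation}\label{eq:sparse}
\text{if }Z\subseteq Y\cap X_r\text{ has diameter at most }r,\text{ then }s(Z)<2r.
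\end{equation}
Indeed, let $x$ be the point of $Z$ that joined $Y$ last. At that time $(x,r)$ was not tight, so $s(Z\setminus\{x\})<r$. Also $s(x)\le r$.

Since $X$ is $H$-feasible, it splits into possibly empty sets $O_1,\dots,O_k$ with numbers $\rho_j\ge0$ such that $\sum_j\rho_j\le H$, the diameter of $O_j$ is at most $2\rho_j$, and $\sigma\le\rho_j$ on $O_j$. If $2\rho_j\le\lambda$, then~\eqref{eq:sparse} with $r=\lambda$ shows that $Y\cap O_j$ has at most one point, so $s(Y\cap O_j)\le\lambda$. Otherwise~\eqref{eq:sparse} with the power of two $r\in[2\rho_j,4\rho_j)$ gives $s(Y\cap O_j)<8\rho_j$. Let $k'$ be the number of sets $O_j$ that miss $Y$. Then
\[
s(Y)\le\lambda(k-k')+8H .
\]
On the other hand, the balls of the roots are disjoint and contain no lone point, and each root $(x,r)$ is tight with $r\ge2\lambda$. Hence
\[
s(Y)\ge\lambda q+\sum_{\text{roots }(x,r)}(r-\lambda)\ge\lambda q+\frac12\sum_{\text{roots }(x,r)}r .
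\]
Together these give
\begin{equation}\label{eq:E}
\lambda k'+\frac12\sum_{\text{roots }(x,r)}r\le E ,
\end{equation}
and in particular $E\ge0$. For $\lambda=2H$, every $j$ has $2\rho_j\le\lambda$. So $\lambda q\le s(Y)\le\lambda k$.

\paragraph{Cost of the roots.}
Let $x$ be assigned to a root $(x^*,r)$. Under the first rule, the steps have lengths at most $2r'$ for distinct powers of two $r'\le r$. So $d(x,x^*)\le4r$, and $\sigma(x)\le r$. Under the second rule, $d(x,x^*)+\sigma(x)\le r+2\lambda\le2r$. Thus the radius of the root is at most $5r\le40H$. By~\eqref{eq:E}, the roots cost at most $10E$.

\paragraph{Cost of the lone points.}
A lone point $y$ has radius at most $2\lambda\le4H$. If its radius is positive, let $x_y$ be a point attaining it, and charge $y$ to the set $O_j$ that contains $x_y$. The lone points charged to $O_j$ have pairwise distances at most $2\rho_j+2\lambda\le6H$. By~\eqref{eq:sparse}, there are fewer than $8(\rho_j+\lambda)/\lambda$ of them.
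\begin{itemize}
\item If $\rho_j\ge\lambda/2$, their radii sum to at most $16(\rho_j+\lambda)\le48\rho_j$.
\item If $\rho_j<\lambda/2$ and $O_j$ meets $Y$, there are fewer than 12 of them. Here $O_j\subseteq X_\lambda$, and $y$ is a nearest point to $x_y$ in $Y\cap X_\lambda$. So $d(x_y,y)+\sigma(x_y)\le3\rho_j$, and the radii sum to at most $36\rho_j$.
\item If $\rho_j<\lambda/2$ and $O_j$ misses $Y$, the radii sum to at most $24\lambda$.
\end{itemize}
By~\eqref{eq:E}, the lone points cost at most $48H+24\lambda k'\le48H+24E$. \qed

\subsection{Proof of Lemma~\ref{lem:merge}}

Find the smallest price whose cover has at most $k$ centers. If there is none, output nothing. By Lemma~\ref{lem:price} this does not happen when $X$ is $H$-feasible, which we assume in all cost bounds below. If the price found is the smallest of all prices, it is at most $H/k$. Then $E\le9H$, and we output its cover.

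Otherwise we have a cover $\mathcal A$ for a price $\lambda$ with $q_{\mathcal A}>k$ centers, and a cover $\mathcal B$ for the price $2\lambda$ with $q_{\mathcal B}\le k$ centers. Put $g=q_{\mathcal A}-k$. Lemma~\ref{lem:price} gives
\[
\lambda g\le8H,\qquad \mathrm{cost}(\mathcal A)\le320H,\qquad \mathrm{cost}(\mathcal B)\le320H+68\lambda(k-q_{\mathcal B}).
\]

For a center $b$ of $\mathcal B$, let $r_b$ be its radius, and let $n_b$ be the number of centers of $\mathcal A$ that $\mathcal B$ assigns to $b$. \emph{Merging at $b$} replaces these $n_b$ centers of $\mathcal A$ by $b$, which takes over their points. This saves $n_b-1$ centers and, by the triangle inequality, increases the cost by at most $r_b$. The total possible saving is
\[
N=\sum_{b:\,n_b\ge2}(n_b-1)\ge q_{\mathcal A}-q_{\mathcal B}=g+(k-q_{\mathcal B}).
\]

Merge at the centers $b$ with $n_b\ge2$ in nondecreasing order of $r_b/(n_b-1)$, until at least $g$ centers are saved. The last merge costs at most $40H$. The earlier merges save fewer than $g$ centers and have the smallest ratios. So together they cost at most
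\[
\frac gN\,\mathrm{cost}(\mathcal B)\le320H+68\lambda g\le864H .
\]
The resulting cover has at most $k$ centers and cost $O(H)$. It is computed by one sort and one pass over $X$. \qed

\end{document}
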